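\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\der}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}

\begin{document}
\title{Irreducible representations of $n$-Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge 3$. An irreducible module over a finite-dimensional complex $n$-Lie algebra either has the annihilator of a module induced from an ordinary Lie algebra, or comes from a vector product algebra, from one of its two contractions, or from $sl_2\ltimes\C^2$. A finite-dimensional irreducible module over an arbitrary $n$-Lie algebra comes from a reductive Lie algebra or is a space of harmonic polynomials. The nontrivial irreducible modules over the polynomial Jacobian algebra correspond bijectively to the simple modules over the $n$-th Weyl algebra.
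\end{abstract}

\maketitle

\section{Introduction}

A vector space $A$ with a skew-symmetric $n$-linear bracket is an {\it $n$-Lie algebra} \cite{F} if $\ad x:a\mapsto[x,a]$ is a derivation of the bracket for every $x\in\wedge^{n-1}A$. Throughout, the ground field is $\C$ and $r=n-1$.

Write $x\cdot y$ for the action of $\ad x$ on an element $y$ of the exterior algebra. The quotient of $\wedge^rA$ by the span of all $x\cdot y+y\cdot x$ is a Lie algebra $L(A)$ under this product, the {\it basic} Lie algebra. (In general the quotient is necessary, see \cite{GTV}.) An {\it $A$-module} is a space $M$ with a linear map $\rho:\wedge^rA\to\End M$ such that
\begin{gather}
[\rho(x),\rho(y)]=\rho(x\cdot y),\label{R1}\\
\rho([a_0,\ldots,a_r]\wedge z)=\sum_{s=0}^r(-1)^{r-s}\rho(\hat a_s)\,\rho(a_s\wedge z).\label{R2}
\end{gather}
Here $z\in\wedge^{r-1}A$, and $\hat a_s$ is the exterior product of $a_0,\ldots,a_r$ with $a_s$ left out. Thus $A$-modules are modules over $U(A)$, the quotient of $U(L(A))$ by the quadratic relations (\ref{R2}). A module is {\it trivial} if $\rho=0$.

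{\bf Example 1.} The {\it Jacobian algebra} $J_n$ is $\C[x_1,\ldots,x_n]$ with the bracket $\det(\der_if_j)$.

{\bf Example 2.} The {\it vector product algebra} $V_n$ has a basis $v_1,\ldots,v_{n+1}$ and the bracket $[v_1,\ldots,\hat v_a,\ldots,v_{n+1}]=(-1)^av_a$. We have $V_2\cong sl_2$ and $L(V_n)\cong so_{n+1}$. By Ling's theorem \cite{Ling}, for $n\ge3$ it is the only finite-dimensional simple $n$-Lie algebra.

{\bf Example 3.} The {\it suspension} of an $m$-Lie algebra $B$ is the $(m+1)$-Lie algebra $\Sigma B=\C e\oplus B$ with
$$[e,b_1,\ldots,b_m]=[b_1,\ldots,b_m],\qquad [b_0,\ldots,b_m]=0.$$
This is a case of the trace construction of \cite{AMS}. A $B$-module becomes a $\Sigma B$-module if $e\wedge x$ acts as $x$ and $\wedge^mB$ acts by zero. We say that a module over an $n$-Lie algebra $A$ {\it comes from $B$} if it is obtained in this way through a surjection $A\to\Sigma^{n-m}B$.

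Dzhumadil'daev \cite{Dzhu} proved that the finite-dimensional irreducible $V_n$-modules, $n\ge3$, are the spaces of harmonic polynomials of a fixed degree in $n+1$ variables. Balibanu and van de Leur \cite{BL} found the irreducible highest weight $V_n$-modules and the primitive ideals of $U(V_n)$. For the Jacobian and Wronskian algebras, continuous modules in the power series case were studied by Boyallian and Meinardi \cite{BM}, and cuspidal modules in the Laurent case by Omirov and Solijanova \cite{OS}. These works concern particular simple algebras. We treat all finite-dimensional algebras, all finite-dimensional irreducible modules, and all irreducible modules over $J_n$.

Call a subspace $F\subset A^*$ {\it admissible} if $\dim F=n-2$ and its annihilator $K\subset A$ satisfies
$$[K,K,K,A,\ldots,A]\subset K.$$
Let $L_F\subset L(A)$ be the stabilizer of $K$, and let $\chi(x)$ be the trace of $x\in L_F$ on $A/K$. The image $\fn_F$ of $K\wedge K\wedge(\wedge^{r-2}A)$ in $L(A)$ is an ideal of $L_F$. Put $\fg_F=L_F/\fn_F$. For a module $N$ over the Lie algebra $\fg_F$ put
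$$\Ind_FN=U(L(A))\otimes_{U(L_F)}(N\otimes\chi).$$

Let $\D_m$ be the $m$-th Weyl algebra. Let $\mathcal E_{m,c}$ be the algebra of differential operators on the quadric
$$Q_c=\{x\in\C^m\setminus0:\ x_1^2+\cdots+x_m^2=c\}$$
generated by the $x_a$ and the infinitesimal rotations. For $c\ne0$ it consists of all differential operators on $Q_c$.

As for Lie algebras, infinite-dimensional irreducible modules are described through their annihilators, the primitive ideals. Our main result is the following.

\begin{thm}\label{main}
Let $A$ be a finite-dimensional $n$-Lie algebra, $n\ge3$.

{\rm i)} For every admissible $F$ and every $\fg_F$-module $N$, the space $\Ind_FN$ is an $A$-module. The codimension of $L_F$ in $L(A)$ is at most $n-1$.

{\rm ii)} Let $M$ be a nontrivial irreducible $A$-module with annihilator $P\subset U(A)$. Then either $P$ is the annihilator of an irreducible module $\Ind_FN$, or $M$ comes from one of the following $m$-Lie algebras $B$, $3\le m\le n$:
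\begin{itemize}
\item[a)] $B=V_m$;
\item[b)] $B=\Sigma V_{m-1}$, and $U(A)/P\cong\mathcal E_{m,c}$;
\item[c)] $B=\Sigma^2V_{m-2}$, $m\ge4$, and $U(A)/P\cong\D_{m-1}$;
\item[d)] $B=\Sigma(sl_2\ltimes\C^2)$, $m=3$, and $U(A)/P\cong\D_2$.
\end{itemize}

{\rm iii)} In cases {\rm b), c), d)} let $I$ be the ideal $V_{m-1}$, $V_{m-2}$, $\C^2$ of $B$, respectively. Then $\wedge^{m-1}I$ acts nontrivially on $M$. The primitive ideals of $U(B)$ not containing $\wedge^{m-1}I$ are parametrized by $c\in\C$ in case {\rm b)} and by $\delta\in\C^*$ in cases {\rm c)} and {\rm d)}.
\end{thm}

The ideals in case a) are those listed in \cite{BL}. In the induced case no quadratic relation is left: $N$ is a module over an ordinary Lie algebra, and induction adds at most $n-1$ variables, whatever the dimension of $A$.

In the next theorem $A$ may have any dimension.

\begin{thm}\label{fin}
Let $M$ be a nontrivial finite-dimensional irreducible module over an $n$-Lie algebra $A$, $n\ge3$. Then either $M$ comes from a reductive Lie algebra, or $M$ comes from $V_m$ for some $3\le m\le n$ and is the space of harmonic polynomials of some degree in $m+1$ variables.
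\end{thm}

\begin{crl}\label{nil}
Let $A$ be a finite-dimensional nilpotent $n$-Lie algebra, $n\ge3$. Every nontrivial irreducible $A$-module comes from a Lie algebra.
\end{crl}

The algebra $J_n$ acts on polynomials by divergence-free vector fields. This gives a homomorphism $\rho_0:U(J_n)\to\D_n$.

\begin{thm}\label{jac}
Let $n\ge3$.

{\rm i)} The only prime ideals of $U(J_n)$ are the augmentation ideal and $\ker\rho_0$.

{\rm ii)} For a $\D_n$-module $X$ put $\der X=\sum_a\der_aX$ and
$$X^\natural=\der X/\{v\in\der X:\ \der_1v=\cdots=\der_nv=0\}.$$
Then $X\mapsto X^\natural$ is a bijection from the isomorphism classes of simple $\D_n$-modules to those of nontrivial irreducible $J_n$-modules.
\end{thm}

No continuity, grading or weight condition is imposed in Theorem \ref{jac}.

{\bf Remark.} In the induced case of Theorem \ref{main} we do not claim that $P$ determines the pair $(F,N)$. The infinite-dimensional modules over the series $W$ and $SW$ of Cantarini and Kac \cite{CK} are not considered here.

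\section{$n$-Lie modules}

In this section and the next, $A$ is finite-dimensional unless stated otherwise, and $L=L(A)$.

If $w$ is an exterior product of $n-m$ vectors, then $[w,\cdot,\ldots,\cdot]$ is an $m$-Lie bracket on $A$, and $y\mapsto\rho(w\wedge y)$ is a representation of it. So the next lemma, which holds in any dimension, can be used for all $n\ge3$.

\begin{lm}\label{three}
Let $n=3$. With sums taken over the cyclic permutations of $a,b,c$,
\begin{align*}
\rho([a,b,c]\wedge d)&=\sum\rho([a,b,d]\wedge c)\\
&=\sum\rho(a\wedge b)\rho(c\wedge d)=-\sum\rho(c\wedge d)\rho(a\wedge b).
\end{align*}
\end{lm}

{\bf Proof.} Call the first two expressions $u$ and $v$. By (\ref{R1}), the sum $\sum[\rho(a\wedge b),\rho(c\wedge d)]$ equals $3u-v$ when $a\wedge b$ acts on $c\wedge d$. It equals $2v$ when $c\wedge d$ acts on $a\wedge b$. Hence $v=u$ and the sum is $2u$. The third expression is $u$ by (\ref{R2}), so the fourth is $u$ as well. $\square$

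\medskip

The {\it kernel} of $M$ is the set of $a\in A$ with $\rho(a\wedge z)=0$ for all $z$. It is an ideal by (\ref{R2}). We call $M$ {\it faithful} if its kernel is zero.

A functional $\tau\in A^*$ is a {\it trace} if it vanishes on all brackets. An $L$-stable subspace of $A^*$ of dimension less than $n$ consists of traces, because its annihilator is an ideal of codimension less than $n$. Regarding $\rho$ as an operator-valued $r$-form on $A$, put
$$T(M)=\{\tau\in A^*:\ \tau\wedge\rho=0\}.$$
Both $T(M)$ and the kernel depend only on the annihilator of $M$.

\begin{lm}\label{susp}
Let $M$ be nontrivial. Then $T(M)$ consists of traces that vanish on the kernel. If $F\subset T(M)$ has dimension $t\le n-2$, then $M$ comes from a faithful module $M_B$ over an $(n-t)$-Lie algebra $B$. If $F=T(M)$, then $T(M_B)=0$.
\end{lm}

{\bf Proof.} By (\ref{R1}), $T(M)$ is $L$-stable. Its dimension is at most $r$, since $\rho\ne0$. So it consists of traces. For $c$ in the kernel, $0=(\tau\wedge\rho)(c\wedge x)=\tau(c)\rho(x)$, so $\tau(c)=0$.

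We may now assume that $M$ is faithful. Let $B\subset A$ be the annihilator of $F$, and let $e_1,\ldots,e_t$ be a basis of a complement. The form $\rho$ is divisible by every element of $F$, so it vanishes on monomials with more than $r-t$ entries in $B$. By (\ref{R2}), a bracket with more than $n-t$ entries in $B$ lies in the kernel, and is therefore zero. Hence $A=\Sigma^tB$, where $B$ has the bracket $[e_1,\ldots,e_t,\cdot,\ldots,\cdot]$, and $M$ comes from a faithful $B$-module.

An element of $T(M_B)$, extended by zero on the $e_l$, lies in $T(M)$. This gives the last assertion. $\square$

\medskip

Let $M$ be any $L$-module. Call a linear map $d:A\to M$ a {\it derivation} if
$$d[a_0,\ldots,a_r]=\sum_s(-1)^{r-s}\rho(\hat a_s)\,da_s.$$
Derivations form an $L$-submodule of $\Hom(A,M)$. Relation (\ref{R2}) says that all the maps $c\mapsto\rho(c\wedge z)v$ are derivations. For $F\subset A^*$ put
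$$M^F=\{v\in M:\ \tau\otimes v\text{ is a derivation for all }\tau\in F\}.$$
This space is stable under the stabilizer of $F$ in $L$. If $F$ consists of traces, then $M^F$ is a submodule, and $M^F=M$ exactly when $F\subset T(M)$.

\begin{prp}\label{ind}
Let $F$ be admissible. For every $L$-module $M$,
\begin{equation}\label{MF}
M^F=\{v\in M:\ \rho(x)v=\chi(x)v\text{ for all }x\in\fn_F\}.
\end{equation}
Moreover, Theorem {\rm\ref{main} i)} holds.
\end{prp}

{\bf Proof.} Choose a basis $\tau_1,\ldots,\tau_{r-1}$ of $F$ and dual vectors $e_1,\ldots,e_{r-1}$. Put $e=e_1\wedge\cdots\wedge e_{r-1}$, and let $e^{(l)}$ be this product without $e_l$. We only need monomials whose entries are among the $e_l$ or lie in $K$.

Test the derivation identity for $\tau_l\otimes v$ on such an $n$-tuple. If $e_l$ does not occur, at least three entries lie in $K$, and both sides vanish. Otherwise the tuple is $(x,e_l)$ with $x\in\fn_F$, and the identity reads $\tau_l([x,e_l])v=\rho(x)v$. Here $\tau_l([x,e_l])=\chi(x)$. Indeed, either $x$ contains all the other $e_{l'}$, or it has three entries in $K$ and both numbers are zero. Every monomial spanning $\fn_F$ omits some $e_l$, so (\ref{MF}) follows.

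Now let $M=\Ind_FN$. Let $Q(a_0,\ldots,a_r;z)\in U(L)$ be the difference of the two sides of (\ref{R2}). These elements span an $\ad L$-stable subspace, so it suffices to show that they kill each $v\in1\otimes N$. Such a $v$ lies in $M^F$ by (\ref{MF}). We must show that $d_z(c)=\rho(c\wedge z)v$ is a derivation.

If $z$ has at least two entries in $K$, then $d_z(c)=\chi(c\wedge z)v$, which vanishes for $c\in K$. So $d_z\in F\otimes v$ is a derivation.

Let $z=b\wedge e^{(l)}$ with $b\in K$, and put $y=e_l\wedge z$. The derivation $y\cdot(\tau_l\otimes v)$ sends $c$ to
$$\tau_l(c)\rho(y)v-\tau_l([y,c])v.$$
At $e_{l'}$ its value is $\delta_{ll'}\rho(y)v$. At $c\in K$ its value is $\tau_l([c,z,e_l])v=\chi(c\wedge z)v$. So it equals $d_z$.

The case $z=e$ remains. By (\ref{R1}),
$$Q(c,d,z_1,\ldots,z_{r-1};\ z_1\wedge\cdots\wedge z_{r-1})=0$$
for all vectors $c,d,z_l$. Fix a set $S$ of indices. Put $z_l=e_l+t_lb_l$ with $b_l\in K$ for $l\in S$, and $z_l=e_l$ otherwise. Take the coefficient of $\prod_{l\in S}t_l$. One of its terms is $Q(a;e)$, where $a$ consists of $c$, $d$, the $b_l$ with $l\in S$, and the $e_l$ with $l\notin S$. In every other term the last argument has an entry in $K$, so that term kills $v$. Hence $Q(a;e)v=0$. Every $n$-tuple $a$ has this form, and so $\Ind_FN$ is an $A$-module.

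For $\tau\in F$ consider the $2$-form $\beta_\tau(a,b)=\tau([e,a,b])$ on $K$. Since $L=\fn_F+e\wedge K$, the codimension of $L_F$ equals that of the common kernel of the forms $\beta_\tau$.

The element $e^{(1)}\wedge a\wedge b$ acts on the generator of $\Ind_F\C$ by $\pm\beta_{\tau_1}(a,b)$. So Lemma \ref{three} gives $\beta_{\tau_1}\wedge\beta_{\tau_1}=0$. As $\tau_1$ was arbitrary, the $\beta_\tau$ form a space of decomposable $2$-forms, of dimension at most $n-2$. Such a space either has a common linear factor or is the exterior square of a $3$-dimensional space. In both cases its common kernel has codimension at most $n-1$. $\square$

\medskip

The next lemma belongs to the Mackey theory of enveloping algebras \cite{Bl}, \cite[Ch.~5]{Dix}. We include a proof. For an ideal $\fa\subset L$ and $\lambda\in\fa^*$, let $M_\lambda$ be the $\lambda$-eigenspace of $\fa$ in $M$, and put $L_\lambda=\{x\in L:\lambda([x,\fa])=0\}$.

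\begin{lm}\label{eigen}
{\rm i)} Suppose that $[\fa,\fa]M=0$ and that $M$ is generated by $M_\lambda$. Then $M=U(L)\otimes_{U(L_\lambda)}M_\lambda$, and every submodule is induced from an $L_\lambda$-submodule of $M_\lambda$.

{\rm ii)} A primitive ideal $P\subset U(L)$ containing $[\fa,\fa]$ is the annihilator of an irreducible module with $M_\lambda\ne0$ for some $\lambda$. If $\fa\not\subset P$, then $\lambda\ne0$.
\end{lm}

{\bf Proof.} We may assume that $\fa$ is abelian.

i) Let $\fa$ act by $\lambda$ on an $L_\lambda$-module $N$. The associated graded space of the induced module is $S(L/L_\lambda)\otimes N$. The operators $a-\lambda(a)$ act on it as all the constant vector fields. So the $\lambda$-eigenspace of the induced module is $N$, and every nonzero submodule meets $N$. Applying this to $N$ and its quotients proves i).

ii) Put $R=U(L)/P$. By the theorem of Dixmier and Moeglin \cite{Mo}, the intersection $J$ of the nonzero prime ideals of $R$ is nonzero. By Goldie's theorem it contains a regular element $u$.

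The image $S$ of $U(\fa)$ in $R$ is a domain \cite[\S3.3]{Dix}. By generic freeness \cite[\S2.6]{Dix}, $R\otimes_SS_f$ is free over $S_f$ for some nonzero $f\in S$. Each power $u^s$ has a nonzero coordinate in this free module. Since $\C$ is uncountable, there is a point $\lambda$ of $S$, with maximal ideal $\mathfrak m$, such that $u^s\notin R\mathfrak m$ for all $s$.

Put $W=R/R\mathfrak m$. Right multiplication by $U(L_\lambda)$ acts on $W$ by endomorphisms. By i), $W$ is induced from the regular module of a quotient algebra of $U(L_\lambda)$. The Jacobson radical $\mathfrak r$ of that algebra is nilpotent \cite[\S3.1]{Dix}, and the maximal submodules of $W$ intersect in $W\mathfrak r$.

If $J$ killed all irreducible quotients of $W$, we would get $J^sW\subset W\mathfrak r^s=0$ for large $s$. This contradicts $u^s\notin R\mathfrak m$. So some irreducible quotient is not killed by $J$. Its annihilator is then $P$, and it contains a $\lambda$-eigenvector. Finally, the $\fa$-invariants form a submodule, so $\lambda=0$ implies $\fa\subset P$. $\square$

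\section{Finite-dimensional $n$-Lie algebras and their modules}

Let $M$ be an $A$-module, and let $I$ be an ideal of $A$ not contained in the kernel. We attach two numbers to $I$:
\begin{itemize}
\item $k\ge1$, the largest number of entries from $I$ in a monomial $x$ with $\rho(x)\ne0$;
\item $j\ge0$, the largest number of entries from $I$ in a nonzero bracket (with $j=0$ if $I$ is central).
\end{itemize}
Let $\fa$ be the image of $(\wedge^{r-k}A)\wedge(\wedge^kI)$ in $L$. It is an ideal.

If $j\le k$, then for $x,y\in\fa$ every term of $x\cdot y$ has $k+1$ entries in $I$, so the operators $\rho(\fa)$ commute. If $j<k$, then $\ad\fa=0$, so $\fa$ is central in $L$. If $M$ is faithful, then $j\le k+1$ by (\ref{R2}).

Write $\vol_F$ for the exterior product of a basis of $F$.

\begin{lm}\label{symbol}
{\rm i)} Let $N\subset M$ be a finite-dimensional irreducible $\fa$-submodule with $\fa N\ne0$. There are a subspace $F\subset(A/I)^*$ of dimension $r-k$ and operators $\sigma(i)$ such that
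\begin{equation}\label{fact}
\rho(a\wedge i)v=\vol_F(a)\,\sigma(i)v\qquad(a\in\wedge^{r-k}A,\ i\in\wedge^kI,\ v\in N).
\end{equation}

{\rm ii)} If {\rm(\ref{fact})} holds on a subspace $N$, then $\fa N\subset M^F$. If moreover $M$ is irreducible, $\fa N\ne0$ and $F$ is $L$-stable, then $F\subset T(M)$.
\end{lm}

{\bf Proof.} Put $u=r-k$. We may assume $u>0$.

i) The operator $\rho(a\wedge i)$ depends only on $a$ modulo $I$. Apply (\ref{R2}) to $a_0,\ldots,a_u$ and $k$ elements of $I$, with $z=a'\wedge i'$ and $i'\in\wedge^kI$. The bracket lies in $I$, so only the following terms survive:
\begin{equation}\label{pl}
\sum_{s=0}^u(-1)^s\rho(\hat a_s\wedge i)\,\rho(a_s\wedge a'\wedge i')=0.
\end{equation}
These are the Pl\"ucker relations. The tensors $\sum_s(-1)^s\hat a_s\otimes(a_s\wedge a')$ span all the $GL(A)$-components of $\wedge^uA\otimes\wedge^uA$ other than the Cartan square. In particular their span contains all skew-symmetric tensors. Hence $\rho(a\wedge i)\rho(b\wedge i')$ is symmetric in $a,b$.

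By successive transpositions, $\rho(a\wedge i)\,w\,\rho(b\wedge i')$ is symmetric in $a,b$ for every $w$ in the algebra generated by $\rho(\fa)$. By Burnside's theorem this algebra restricts onto $\End N$. Therefore
$$\rho(a\wedge i)\otimes\rho(b\wedge i')=\rho(b\wedge i)\otimes\rho(a\wedge i')\quad\text{on }N\otimes N.$$
It follows that $\rho(a\wedge i)=f(a)\sigma(i)$ on $N$, for a scalar $u$-form $f$. Since $\fa\fa N\ne0$, relation (\ref{pl}) gives the Pl\"ucker relations for $f$. So $f=\vol_F$ for some $F$.

ii) Every $\tau\in F$ has the form $\tau(c)=\vol_F(c\wedge a')$. The derivation $c\mapsto\rho(c\wedge a'\wedge i)v$ is then $\tau\otimes\sigma(i)v$. Thus $\fa N\subset M^F$. If $F$ is $L$-stable, it consists of traces, and $M^F$ is a nonzero submodule. $\square$

\begin{prp}\label{kone}
Let $M$ be irreducible. If $k=1$ and the operators $\rho(\fa)$ commute, then $M$ has the same annihilator as an irreducible module $\Ind_FN$.
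\end{prp}

{\bf Proof.} By Lemma \ref{eigen} we may assume that $M$ is induced from $M_\lambda$, with $\lambda\ne0$. By Lemma \ref{symbol},
$$\lambda(a\wedge i)=\vol_F(a)\varphi(i),\qquad 0\ne\varphi\in I^*,\qquad\dim F=n-2,$$
and $M_\lambda\subset M^F$. The annihilator $K$ of $F$ contains $I$.

Choose $\tau_l$ and $e_l$ as in Proposition \ref{ind}. For $c\in K$ and $i\in I$ put $y=c\wedge e^{(l)}\wedge i$. Then
$$\lambda(x\cdot y)=\pm\tau_l([x,c])\,\varphi(i)\qquad(x\in L).$$
This shows that $L_\lambda$ stabilizes $K$.

Suppose that $x$ has two entries in $K$. Each term of $y\cdot x$ then has one entry in $I$ and another in $K$, so $\lambda(y\cdot x)=0$. Since $x\cdot y=-y\cdot x$ in $L$, we get $[x,K]\subset K$. Thus $F$ is admissible.

The $L_F$-submodule $U(L_F)\otimes_{U(L_\lambda)}M_\lambda$ of $M$ lies in $M^F$. By (\ref{MF}) it has the form $N\otimes\chi$ for a $\fg_F$-module $N$. By transitivity of induction, $M=\Ind_FN$. $\square$

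\medskip

We record a special case of (\ref{R2}). If $[c,i_1,\ldots,i_r]=0$, then
\begin{equation}\label{row}
\rho(i_1\wedge\cdots\wedge i_r)\,\rho(c\wedge z)=\sum_{s=1}^r(-1)^{s+1}\rho(c\wedge\hat i_s)\,\rho(i_s\wedge z).
\end{equation}
Suppose that $i_1,\ldots,i_r$ is a basis of $I$, that $[I,\ldots,I,A]=0$, and that $i_1\wedge\cdots\wedge i_r$ acts by a nonzero scalar. Then (\ref{row}) expresses all of $\rho$ through the operators $\rho(A\wedge(\wedge^{r-1}I))$, by induction on the number of entries outside $I$.

\begin{lm}\label{exc}
Let $B$ and $I$ be as in case {\rm b), c)} or {\rm d)} of Theorem {\rm\ref{main}}. The primitive ideals of $U(B)$ not containing $\wedge^{m-1}I$ have the parameters and the quotient algebras stated there.
\end{lm}

{\bf Proof.} Here $r=m-1$. We first construct representations.

For $q\in\C^{m+1}$ consider the bracket $[v_1,\ldots,\hat v_a,\ldots,v_{m+1}]=(-1)^aq_av_a$. Take the associative algebra with commuting generators $x_a$, commuting generators $p_a$, and relations $[p_a,x_b]=q_a\delta_{ab}$. For $q=(1,\ldots,1)$, the action of $V_m$ on polynomials \cite{Dzhu} sends the monomial omitting $v_a$ and $v_b$ to $\pm(x_ap_b-x_bp_a)$.

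By rescaling, the same formula satisfies (\ref{R1}) and (\ref{R2}) whenever all $q_a\ne0$. These relations are polynomial in $q$, so they hold for every $q$. When $q_a=0$, the elements $x_a,p_a$ are central and may be given numerical values.
\begin{itemize}
\item[b)] Take $q=(1,\ldots,1,0)$, $x_{m+1}=0$, $p_{m+1}=1$. We obtain the linear functions and the rotations on $\C^m$, hence a surjection $U(B)\to\mathcal E_{m,c}$ for each $c$.
\item[c)] Take $q=(1,\ldots,1,0,0)$, $(x_m,p_m)=(1,0)$, $(x_{m+1},p_{m+1})=(0,\delta)$. For $\delta\ne0$ we obtain a surjection onto $\D_{m-1}$.
\item[d)] The span of $z,x^2,xy,y^2,x,y,1$ is closed under the Jacobian and acts on $\C[x,y]e^{\delta z}$. The constants act by zero, and the quotient by them is $B$. For $\delta\ne0$ we obtain a surjection onto $\D_2$.
\end{itemize}

In cases c) and d), the line $\wedge^rI$ is central in $L(B)$. On an irreducible module its generator acts by a scalar $\delta$, which we assume to be nonzero. Let $\fs$ be the subalgebra $so(I)$, respectively $sl_2$, of $L(B)$. Let $C$ be an $\fs$-stable complement to $I$ in $B$, and put $X=C\wedge(\wedge^{r-1}I)$.

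The commutator is a skew form $X\times X\to\wedge^rI$. By (\ref{row}), $X$ generates the image of $U(B)$. So the radical $X_0$ of the form acts by scalars. These are zero, since $X$ has no $\fs$-invariants. Hence the image of $U(B)$ is the Weyl algebra of $X/X_0$, and (\ref{row}) determines $\rho$ in terms of it. The annihilator therefore depends only on $\delta$, and it is the kernel constructed above.

In case b), $L(B)=so(I)\ltimes\fa$, where $so(I)=e\wedge(\wedge^{r-1}I)$ and $\fa=\wedge^rI$ is abelian. A nonzero $\lambda\in\fa^*$ is the contraction of a volume form of $I$ with a vector $v$. Its stabilizer in $so(I)$ consists of the elements $e\wedge z$ with $z\in v\wedge(\wedge^{r-2}I)$.

For such a $z$ the operators $\rho(I\wedge z)$ kill $M_\lambda$. Relation (\ref{R2}) for $(i_1,\ldots,i_r,e)$ then gives
$$\lambda(i_1\wedge\cdots\wedge i_r)\,\rho(e\wedge z)M_\lambda=0.$$
So the stabilizer acts by zero on $M_\lambda$. By Lemma \ref{eigen} i), a module generated by a $\lambda$-eigenvector is irreducible and is determined by $\lambda$. Its annihilator depends only on the $SO(I)$-orbit of $\lambda$, and the nonzero orbits are the quadrics $Q_c$.

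The delta functions supported at a point of $Q_c$ form such a module, because the rotations span the tangent space. This module is faithful over $\mathcal E_{m,c}$. The value of $\sum x_a^2$ distinguishes the resulting ideals, and by Lemma \ref{eigen} ii) there are no others. $\square$

\begin{lm}\label{findim}
Let $M$ be a nontrivial finite-dimensional irreducible module. If Theorem {\rm\ref{main} ii)} holds for $M$, then so does Theorem {\rm\ref{fin}}.
\end{lm}

{\bf Proof.} The algebra $U(A)/P$ is a matrix algebra. This excludes cases b), c) and d), and case a) is settled by \cite{Dzhu}. In the induced case $\Ind_FN\cong M$ is finite-dimensional, so $L_F=L$. Then $F$ consists of traces and $M=M^F$, whence $F\subset T(M)$. By Lemma \ref{susp}, $M$ comes from a faithful irreducible module over a Lie algebra. That Lie algebra is reductive. $\square$

\medskip

In the next two lemmas $M$ is faithful and irreducible, $T(M)=0$, and $I$ is a minimal ideal of $A$.

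\begin{lm}\label{top}
{\rm i)} If $j<k$, then $k=r=\dim I$, and $\wedge^rI$ acts by nonzero scalars.

{\rm ii)} Let $k=r$. If $[c,I,\ldots,I]=0$ and $\rho(c\wedge(\wedge^{r-1}I))=0$, then $c=0$.
\end{lm}

{\bf Proof.} i) The ideal $\fa$ is central, so it acts by an $L$-invariant functional $\lambda$. The subspace $F$ of Lemma \ref{symbol} is therefore $L$-stable. Hence $F\subset T(M)=0$ and $k=r$.

Brackets of $n$ elements of $I$ vanish, so (\ref{R2}) shows that the form $\lambda\in\wedge^rI^*$ is decomposable. Its kernel is an ideal of $A$ properly contained in $I$, hence zero. Thus $\dim I=r$.

ii) By (\ref{row}), $\rho(\fa)\rho(c\wedge z)=0$. Since $\fa$ is an ideal of $L$, the vectors killed by $\fa$ form a proper submodule, which is zero. So $\rho(c\wedge z)=0$ for all $z$, and $c=0$. $\square$

\begin{lm}\label{nonab}
If $j\ge2$, then $k=r$, $I\cong V_j$, and $A=\Sigma^{n-j}V_j$ with $n-j\le2$.
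\end{lm}

{\bf Proof.} {\it Step 1: the ideal $I$.} Regard $I$ as an irreducible $A$-module. For this module the number $k$ is $j-1$. Let $\mathfrak b\subset L$ be the corresponding ideal. The image of $L$ in $\End I$ is reductive, so $I$ is a direct sum of isomorphic irreducible $\mathfrak b$-modules. By Lemma \ref{symbol} i),
\begin{equation}\label{br}
[a,i_1,\ldots,i_j]=\vol_F(a)\,\pi(i_1,\ldots,i_j)\qquad(a\in\wedge^{n-j}A),
\end{equation}
where $\dim F=n-j$ and $\pi\ne0$. The subspace $F$ is determined by the bracket. So it is $L$-stable and consists of traces. Choose $e_1,\ldots,e_{n-j}$ dual to a basis of $F$, and let $e$ be their exterior product. Then $\pi=[e,\cdot,\ldots,\cdot]$ is a $j$-Lie bracket on $I$, whose ideals are the $\mathfrak b$-submodules.

A $\pi$-bracket with entries in two different irreducible summands is zero. If there were several summands, the inner derivations coming from one of them would kill the others. By isomorphism they would kill that summand too, and $\pi$ would vanish. Thus $(I,\pi)$ is simple. It is a simple Lie algebra if $j=2$, and it is $V_j$ if $j\ge3$ \cite{Ling}.

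{\it Step 2: the remaining brackets.} The subalgebra $\fs=e\wedge(\wedge^{j-1}I)$ of $L$ is isomorphic to $I$ or to $so_{j+1}$, so it is semisimple. It maps $A$ into $I$. Hence $A=I\oplus C$, where $C=A^{\fs}$ contains the $e_l$. Let $C_0\subset C$ be the subspace annihilated by $F$.

A bracket with $l\ge1$ entries in $I$ and the others in $C$ vanishes unless $l=j$. For $l>j$ this is the definition of $j$. For $1<l<j$ we have $I=V_j$ and $\Hom_\fs(\wedge^lI,I)=0$. For $l=1$, an element of $\wedge^rC$ acts on $I$ by a scalar, by Schur's lemma. This scalar is a derivation of $\pi$, so it is zero.

Let $i\in\wedge^lI$ with $l\ge1$, and let $c$ be a monomial in $\wedge^{r-l}C$. Suppose that $l>j$ or that $c$ has an entry in $C_0$. The previous paragraph and (\ref{br}) give $\ad(c\wedge i)=0$. So $c\wedge i$ is central in $L$, and $\rho(c\wedge(\fs\cdot i))=0$. For such $c$ and $l$ we conclude:
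\begin{equation}\label{van}
\text{if }(\wedge^lI)^{\fs}=0,\text{ then }\rho(c\wedge(\wedge^lI))=0.
\end{equation}
Note that $(\wedge^lI)^\fs=0$ for $l=j-1$ and for $l=j$.

{\it Step 3: $k=r$.} We know that $k\ge j-1$. If $k>j$, apply Lemma \ref{top} i). Otherwise (\ref{van}) shows that $\rho(a\wedge i)=0$ for $i\in\wedge^kI$ whenever $a$ has an entry in $I\oplus C_0$, the annihilator of $F$.

If $k=j-1$, this says that (\ref{fact}) holds on all of $M$ with the subspace $F$. If $k=j$, then $\rho(\fa)$ is commutative, and by Lemma \ref{eigen} we may assume that $M$ contains an eigenvector with nonzero eigenvalue. On this vector (\ref{fact}) holds with a subspace of $F$.

In either case the subspace consists of traces and has dimension $r-k$. By Lemma \ref{symbol} ii) it lies in $T(M)=0$. So $k=r$.

{\it Step 4: conclusion.} We have $(\wedge^{r-1}I)^\fs=0$. If $j=n$, this holds because $I=V_n$. If $j=r$, it was noted in Step 2. If $j<r$, then $\dim I=r$ by Lemma \ref{top} i), so $\wedge^{r-1}I\cong I^*$.

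Now (\ref{van}) and Lemma \ref{top} ii) give $C_0=0$. If $j<r-1$, they give $C=0$, which is impossible since $\dim C\ge n-j$. Hence $n-j\le2$ and $A=\Sigma^{n-j}I$.

It remains to see that $I\cong sl_2$ when $j=2$. If $n=4$, then $\dim I=r=3$. If $n=3$, take a nonzero eigenvalue $\lambda\in\wedge^2I^*$ of $\fa$. Since $[I,I,I]=0$, Lemma \ref{three} with $d\in I$ gives $\lambda\wedge\lambda=0$. With $d=e$ it shows that $\lambda$ is a $2$-cocycle of the Lie algebra $I$. By Whitehead's lemma $\lambda$ is a coboundary. So $I$ has a coadjoint orbit of dimension $2$, and $sl_2$ is the only simple Lie algebra with such an orbit. $\square$

\medskip

{\bf Proof of Theorem \ref{main}.} Part i) is Proposition \ref{ind}. We prove ii) and iii) by induction on $\dim A$.

If $\dim T(M)\ge n-2$, choose $F\subset T(M)$ of dimension $n-2$. It is admissible, $L_F=L$, $\chi=0$ and $M=M^F$. So $M=\Ind_FM$.

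Otherwise, by Lemma \ref{susp}, $M$ comes from a faithful module with $T=0$ over an $m$-Lie algebra $B$, where $m\ge3$. Let $I$ be a minimal ideal of $B$.

If $j\le1$ and $k=1$, Proposition \ref{kone} applies to the preimage of $I$ in $A$. If $j\ge2$, Lemma \ref{nonab} puts us in case a), b) or c).

Suppose that $j\le1$ and $k\ge2$, and put $r=m-1$. By Lemma \ref{top} i), $\dim I=r$ and $\wedge^rI$ acts by nonzero scalars. By (\ref{row}), the operators $\rho(c\wedge(\wedge^{r-1}I))$, $c\in B$, generate the image of $U(B)$. If they are all scalars for a given $c$, then $c\in I$. Indeed, subtracting an element of $I$ from $c$ makes these scalars zero, and Lemma \ref{top} ii) applies.

If $r\ge3$, all the elements of $c\wedge(\wedge^{r-1}I)$ are central in $L(B)$. Then $B=I$ has dimension $r$, so $T=B^*\ne0$, a contradiction. Thus $r=2$.

For $i,i'\in I$ we have
$$[\rho(i\wedge c),\rho(i'\wedge d)]=\rho(i'\wedge[i,c,d]).$$
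So if $[I,c,B]=0$, the operators $\rho(I\wedge c)$ commute with the generators. They are then scalars, and $c\in I$. Hence $I$ is a faithful irreducible $2$-dimensional module over $B/I$. The action on it is traceless, because $\wedge^2I$ acts on $M$ by nonzero scalars.

Apply the induction hypothesis and Lemma \ref{findim} to this module. Irreducible $V_3$-modules have dimension $(t+1)^2\ne2$. So $B/I=\Sigma sl_2$, and $I$ is its natural module.

Lift the suspension vector to $e\in B$, and let $B_0$ be the preimage of $sl_2$. By Levi's theorem, $B_0=sl_2\ltimes I$ under the Lie bracket $[e,\cdot,\cdot]$. We have $[I,I,B]=0$ and $[sl_2,sl_2,I]=0$. The space $[sl_2,sl_2,sl_2]$ consists of $sl_2$-invariant vectors of $I$, so it is zero too. Therefore $B=\Sigma(sl_2\ltimes\C^2)$, which is case d).

In cases b), c) and d) we found $k=m-1$. Lemma \ref{exc} now gives the remaining assertions. $\square$

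\medskip

{\bf Proof of Theorem \ref{fin}.} For finite-dimensional $A$, apply Theorem \ref{main} and Lemma \ref{findim}. In general we may assume that $M$ is faithful, and it is enough to show that then $\dim A<\infty$.

The map $a\mapsto\rho(a\wedge\cdot)$ embeds $A$ in the left $\End M$-module $\Hom(\wedge^{r-1}A,\End M)$. By (\ref{R2}), the submodule generated by a finite subset of $A$ contains the subalgebra generated by that subset. This submodule is finite-dimensional. So finitely generated subalgebras of $A$ are finite-dimensional.

Let $X\subset A$ be a finite-dimensional subspace. Choose a finite-dimensional subalgebra $A'\supset X$ so large that $M$ is nontrivial and irreducible over $A'$, and that the kernel of this $A'$-module meets $X$ in zero. By the finite-dimensional case, the kernel has codimension at most $n+(\dim M)^2$ in $A'$. This bounds $\dim X$, and hence $\dim A$. $\square$

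\medskip

{\bf Proof of Corollary \ref{nil}.} By Lemma \ref{susp} it suffices to exclude a faithful irreducible module with $T=0$ over a nilpotent $m$-Lie algebra, $m\ge3$. A minimal ideal of such an algebra is central and one-dimensional, so $j=0$ and $k=1$. Lemma \ref{top} i) then gives $m-1=1$, a contradiction. $\square$

\section{The Jacobian algebra and its modules}

Let $J=J_n$ with $n\ge3$, and let $V\subset J$ be the span of $x_1,\ldots,x_n$. Let $R$ be a prime quotient of $U(J)$ in which $\rho\ne0$. Let $R_+$ be the ideal spanned by the nonempty products of elements $\rho(y)$. Put
$$p_l=(-1)^{n-l}\rho(x_1\wedge\cdots\wedge\hat x_l\wedge\cdots\wedge x_n),$$
so that $[p_l,\rho(y)]=\rho(\der_ly)$. In particular $\ad p_l$ is locally nilpotent on $R$.

\begin{lm}\label{reg}
We have $\rho(1\wedge z)=0$ for all $z$. The elements $p_l$ commute, and $p_n$ is not a zero divisor in $R$.
\end{lm}

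{\bf Proof.} On a positive tensor power of $J$, the operator $\der_n$ acts as a nonzero constant vector field on a polynomial ring. It is therefore surjective, also on exterior powers and their tensor products. Hence $R_+=[p_n,R_+]$.

The element $\rho(1\wedge z)$ is central, because $\ad(1\wedge z)=0$. So $\rho(1\wedge\der_nz)=0$ for all $z$. This proves the first assertion, and it follows that the $p_l$ commute.

Suppose that $p_nu=0$ with $u\ne0$. Replacing $u$ by its last nonzero image under the powers of $\ad p_n$, we may assume $up_n=0$ as well. Then $uR_+u=u[p_n,R_+]u=0$, which is impossible in a prime ring. The same argument applies on the other side. $\square$

\medskip

The powers of $p_n$ form an Ore set, since $\ad p_n$ is locally nilpotent. So $R$ embeds in $R'=R[p_n^{-1}]$.

\begin{prp}\label{weyl}
There is a homomorphism $\psi:\D_n\to R'$ with $\rho=\psi\rho_0$.
\end{prp}

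{\bf Proof.} For a constant bivector $\omega$ define $z_\omega\in\wedge^{n-2}V$ by $[f,z_\omega,g]=\omega(df,dg)$. Put $B_\omega(f)=\rho(f\wedge z_\omega)$, and write $B_{ab}$ when $\omega=\der_a\wedge\der_b$. In the representation $\rho_0$ this is the vector field $(\der_af)\der_b-(\der_bf)\der_a$.

Take distinct $a,b,c$. Fix the other variables in the bracket, and apply Lemma \ref{three} to $x_a,x_b,x_c,f$. Since $\rho(1\wedge z)=0$, we obtain
\begin{equation}\label{cyc}
\sum_{\rm cyc}B_{ab}(f)\,p_c=0=\sum_{\rm cyc}p_c\,B_{ab}(f).
\end{equation}

Identify a linear map $\Phi:J\to R'$ with the series
$$\Phi(k)=\Phi(e^{k\cdot x})\in R'[[k_1,\ldots,k_n]].$$
Then $p_lB_\omega(k)=B_\omega(k)(p_l+k_l)$. With $Y_a=B_{an}(k)$, relations (\ref{cyc}) give, for $a,b<n$,
$$B_{ab}\,p_n=Y_ap_b-Y_bp_a,\qquad B_{ab}\,k_n=Y_ak_b-Y_bk_a.$$
Put $t_a=k_a-k_np_ap_n^{-1}$. Eliminating $B_{ab}$ yields $Y_at_b=Y_bt_a$.

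Every series has a unique expansion in $t_1,\ldots,t_{n-1},k_n$ with coefficients on the left. Since $n-1\ge2$, there is a unique series $G$ with $Y_a=Gt_ap_n$ for all $a<n$. Substituting this above, we get
\begin{equation}\label{G}
B_\omega(k)=G(k)\,\omega(k,p).
\end{equation}
Cancelling $t_1p_n$ gives $p_lG(k)=G(k)(p_l+k_l)$. Also $G(0)=1$, because $B_{an}(x_a)=p_n$.

We claim that the linear map $G:J\to R'$ is multiplicative. For decomposable $\omega$, relation (\ref{R1}) gives
$$[B_\omega(f),B_\omega(g)]=B_\omega(\omega(df,dg)).$$
Let $k'$ be a second set of variables. Put
$$H(k,k')=G(k)G(k')-G(k+k'),$$
$$\alpha=\omega(k,p),\qquad\beta=\omega(k',p),\qquad\gamma=\omega(k,k').$$
By (\ref{G}) the commutation relation becomes
$$H(k,k')(\alpha+\gamma)\beta=H(k',k)(\beta-\gamma)\alpha.$$

Take $\omega(\xi,\eta)=\det(v,\xi,\eta)$, where the determinant uses the coordinates $1,2,n$. This bivector is decomposable for every $v\in\C^3$. The identity is polynomial in $v$, so we may substitute $v=k+p$. Then $\alpha=0$ and $\beta=\gamma=\Delta$, where
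$$\Delta=\det(k,k',p)=(t_1t_2'-t_2t_1')\,p_n$$
and $t_a'$ is formed from $k'$ as $t_a$ is from $k$. So $H(k,k')\Delta^2=0$. As $\Delta$ is not a zero divisor, $H=0$.

Thus $f\mapsto G(f)$, $\der_l\mapsto p_l$ defines a homomorphism $\psi:\D_n\to R'$. By (\ref{G}), the difference $\varepsilon=\rho-\psi\rho_0$ vanishes on monomials with at most one entry outside $V$.

We now use induction on the number of such entries. Apply (\ref{R2}) to $(x_1,\ldots,x_{n-1},f)$, both for $\rho$ and for $\psi\rho_0$. The terms containing $x_a\wedge z$ agree by the induction hypothesis. What remains is
$$\varepsilon(\der_nf\wedge z)=p_n\,\varepsilon(f\wedge z).$$
Iterating, we see that a power of $p_n$ kills $\varepsilon(f\wedge z)$. Hence $\varepsilon=0$. $\square$

\medskip

Consider the right ideal $\mathcal J=\sum_a\der_a\D_n$ and the left ideal $\mathcal I=\sum_a\D_n\der_a$. Let $R_0=\rho_0(U(J))$, and let $R_{0+}$ be the image of the augmentation ideal.

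\begin{lm}\label{image}
$R_{0+}=\mathcal J\mathcal I$ and $\mathcal I\mathcal J=\D_n$.
\end{lm}

{\bf Proof.} The second equality holds because $\D_n$ is simple.

By the Poincar\'e lemma, the divergence-free vector fields are spanned by the operators $\der_a\circ f\circ\der_b-\der_b\circ f\circ\der_a$. So they span $\rho_0(L(J))$, and
$$R_{0+}\subset\mathcal J\mathcal I\subset\mathcal J\cap\mathcal I.$$
An element of $\mathcal J\cap\mathcal I$ of order at most $1$ is a divergence-free vector field. By induction on the order, it is enough to show that every symbol of degree at least $2$ comes from $R_{0+}$. Since $\der_a\in R_{0+}$, it suffices to treat degree $2$.

Let $h$ be a monomial and $a\ne b$. Write $h=h'h''$, where $h'$ is a power of $x_b$ and $h''$ does not involve $x_b$. Then $h'\der_a$ and $h''\der_b$ are divergence-free, and their product has symbol $h\xi_a\xi_b$. Next choose $g$ so that $h\der_a+g\der_b$ is divergence-free. Multiplying by $\der_a$ gives the symbol $h\xi_a^2+g\xi_a\xi_b$, and hence also $h\xi_a^2$. $\square$

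\medskip

{\bf Proof of Theorem \ref{jac}.} i) The map $\psi$ of Proposition \ref{weyl} is injective, because $\D_n$ is simple. So every prime ideal other than the augmentation ideal equals $\ker\rho_0$. This ideal is prime, since $\D_n$ is a domain.

ii) By i), the modules in question are the irreducible $R_0$-modules not killed by $R_{0+}=\mathcal J\mathcal I$. We use the standard argument for a Morita context.

Let $X$ be a simple $\D_n$-module. If $\mathcal Iv\ne0$, then $\mathcal Iv=X$, so $R_{0+}v=\mathcal JX=\der X$. Moreover $\mathcal I\mathcal JX=X\ne0$. Hence $X^\natural$ is nontrivial and irreducible.

Conversely, let $M$ be nontrivial and irreducible, and put $X=\mathcal I\otimes_{R_0}M$. Define a surjective pairing $\mathcal J\otimes X\to M$ by $\langle g,h\otimes v\rangle=(gh)v$. It satisfies
$$h\otimes\langle g,\xi\rangle=hg\,\xi\qquad(h\in\mathcal I,\ g\in\mathcal J,\ \xi\in X).$$
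If $\xi\ne0$, then some $\langle g,\xi\rangle$ is nonzero, because $1\in\mathcal I\mathcal J$. This vector generates $M$, so $\D_n\xi=X$. Thus $X$ is simple.

The same formula shows that $\sum\langle g_s,\xi_s\rangle=0$ exactly when $\mathcal I$ kills $\sum g_s\xi_s$. So $M\cong X^\natural$. Finally, for a simple $X$, the multiplication $\mathcal I\otimes_{R_0}X^\natural\to X$ is a nonzero map between simple modules, hence an isomorphism. The two constructions are therefore inverse to each other. $\square$

\end{document}
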